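\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\ee}{\mathbf{e}}
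\newcommand{\bn}{\mathbf{n}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\hR}{\widehat{R}}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\multProj}{MultiProj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\HT}{ht}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{headcor}[headthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

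\title{Positivity of relative mixed multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the relative mixed multiplicities of Cid-Ruiz from inclusions of finite colength to arbitrary inclusions of standard multigraded algebras over a Noetherian local ring.
Our main result determines exactly which of these numbers are positive, in terms of the dimensions of finitely many projections.
It requires no hypothesis on the base ring or on the algebras.
We also obtain criteria for finiteness and birationality, and for the positivity of mixed Buchsbaum--Rim multiplicities and Segre numbers.
\end{abstract}

\maketitle

\section{Introduction}

Fix a Noetherian local ring $(R,\mm,\kappa)$ and standard $\NN^p$-graded algebras $A\subseteq B$ whose degree zero part is $R$.
Put $X=\multProj(B)$, $Y=\multProj(A)$ and $r=\dim(X)$, and suppose $X\ne\emptyset$.
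The inclusion has base loci $Z_j=V_+([A]_{\ee_j}B)$, and it induces a morphism
\[
f\;:\;U=X\setminus Z\;\longrightarrow\;Y,\qquad\text{where}\quad Z=Z_1\cup\cdots\cup Z_p.
\]
We say that $A\subseteq B$ has \emph{finite colength} if each $[B]_{\ee_j}/[A]_{\ee_j}$ has finite length.
Under this hypothesis, and building on work of Simis, Ulrich and Vasconcelos \cite{SUV}, Cid-Ruiz \cite{CR} introduced the \emph{relative mixed multiplicities} $e_\bt(\beta;A,B)$, for $\bt\in\ZZ_+^p$ and $|\beta|=r$.
Their stable values $e_\infty(\beta;A,B)$ are mixed Buchsbaum--Rim multiplicities in the sense of Kleiman and Thorup \cite{KT2}.
When $B$ is equidimensional and catenary, \cite[Theorem B]{CR} says that the numbers $e_\infty(\beta;A,B)$ vanish \emph{simultaneously} if and only if $f$ is a finite morphism $X\to Y$.

In this paper we decide the vanishing of \emph{each one} of these numbers, and we do so without assuming finite colength, equidimensionality or catenarity.
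The first task is to define the invariants in this generality.
Let $\bt\in\ZZ_+^p$, $\bs=\bt-\one$ and $\bn\ge\bs$.
We interpolate between $[A]_{\bn-\bs}[B]_\bs$ and $[B]_\bn$ with the increasing chain of $R$-modules
\[
\Phi^c_{\bs,\bn}\;=\;\sum_{\zero\le\gamma\le\bn-\bs,\ |\gamma|\le c}[A]_{\bn-\bs-\gamma}\,[B]_{\bs+\gamma}\qquad(c\ge0).
\]

\begin{headthm}\label{thmA}
For $k\gg0$ and $\bn\gg\zero$, the function
\[
\lambda_\bt(k,\bn)\;=\;\sum_{c\ge1}\length_R\left(\frac{\Phi^c_{\bs,\bn}}{\Phi^{c-1}_{\bs,\bn}+\mm^{k+1}\Phi^c_{\bs,\bn}}\right)
\]
is a polynomial of the form
\[
\sum_{i+|\beta|=r}e_\bt(i,\beta;A,B)\,\frac{k^i\,\bn^\beta}{i!\,\beta!}\;+\;\text{\rm(terms of degree $<r$)}.
\]
The coefficients $e_\bt(i,\beta;A,B)$ are nonnegative integers. They do not increase with $\bt$, and so they reach a stable value $e_\infty(i,\beta;A,B)$.
In the finite colength case, $e_\bt(0,\beta;A,B)=e_\bt(\beta;A,B)$, and $e_\bt(i,\beta;A,B)=0$ for $i>0$.
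\end{headthm}

Our main theorem needs some terminology.
Generators of the modules $[B]_{\ee_j}$ embed $X$ in a product of $p$ projective spaces over $R$.
Whenever $T$ maps to such a product and $J\subseteq[p]=\{1,\ldots,p\}$, we write $T_J$ for the image of $T$ in the product of the factors indexed by $J$.
In particular, $T_\emptyset$ is the image of $T$ in the spectrum of the base ring.
We set $\beta(J)=\sum_{j\in J}\beta_j$.

A \emph{branch} of $X$ is the normalization $X'$ of a reduced irreducible component of $X_{\hR}=X\times_R\hR$.
Let $Z'_j\subseteq X'$ be the preimage of $Z_j$, and let $P'\to X'$ be the Kleiman--Thorup transform of $X'$ with respect to $Z_1',\ldots,Z_p'$.
The scheme $P'$ has its own map to a product of $p$ projective spaces (see Section~\ref{sec_def}), and projections of subsets of $P'$ refer to that map.

\begin{headthm}\label{thmB}
Let $i\in\NN$ and $\beta\in\NN^p$ with $i+|\beta|=r$.
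Then $e_\infty(i,\beta;A,B)>0$ if and only if there are a branch $X'$, a nonempty set $S\subseteq[p]$ and an irreducible component $W$ of $\bigcap_{j\in S}Z_j'$ such that:
\begin{enumerate}[\rm(a)]
\item $i+\beta(J)\le\dim(X'_J)$ for all $J\subseteq[p]$;
\item $i+\beta(J)\le\dim(W_J)$ for all $J\subseteq[p]\setminus S$;
\item the preimage in $P'$ of the closed fiber of $W$ has an irreducible component $F$ with $\beta(J)\le\dim(F_J)$ for all $J\subseteq[p]$.
\end{enumerate}
If the image of $Z$ in $\Spec(R)$ has dimension at most $i$, then condition {\rm(c)} can be omitted.
\end{headthm}

Corollary~\ref{cor_finite_t} gives the corresponding criterion for every finite $\bt$.
Condition (c) is a condition on analytic spreads, and it cannot be omitted in general (Example~\ref{ex_gap}).
In the setting of \cite{CR} it disappears, and positivity depends on $A$ only through the \emph{sets} $Z_j$.

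\begin{headcor}\label{corC}
Assume finite colength, and let $|\beta|=r$.
Then $e_\infty(\beta;A,B)>0$ if and only if there are an irreducible component $X'$ of $X_{\hR}$, a nonempty set $S\subseteq[p]$ and an irreducible component $W$ of $X'\cap\bigcap_{j\in S}Z_j$ such that
\[
\beta(J)\le\dim(X'_J)\ \text{ for all }J\subseteq[p]
\qquad\text{and}\qquad
\beta(J)\le\dim(W_J)\ \text{ for all }J\subseteq[p]\setminus S.
\]
\end{headcor}

For instance, when $X_{\hR}$ is irreducible, this reduces the $\binom{r+p-1}{p-1}$ numbers in the finiteness test of \cite{CR} to $p$ numbers, and $p$ is optimal (Corollary~\ref{cor_p} and Example~\ref{ex_p}).
Simultaneous vanishing also has a description with no hypotheses.

\begin{headthm}\label{thmD}
For an arbitrary inclusion $A\subseteq B$, the following statements hold:
\begin{enumerate}[\rm(i)]
\item All the $e_\infty(i,\beta;A,B)$ vanish if and only if $\dim(\OO_{X,x})<r$ for every closed point $x\in Z$.
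\item All the $e_\one(i,\beta;A,B)$ vanish if and only if the condition in {\rm(i)} holds and $\OO_Y\to f_*\OO_U$ is an isomorphism at the generic point of every $r$-dimensional component of $Y$.
\end{enumerate}
If $B$ is equidimensional and catenary, these conditions mean that $f$ is a finite morphism $X\to Y$ and a finite birational morphism $X\to Y$, respectively.
\end{headthm}

We now compare these results with earlier work.
For $p=1$, Cid-Ruiz \cite{CRpolar} removed the finite colength hypothesis by using the polar multiplicities of $\gr_{A_+B}(B)$; see also the recent paper \cite{FJP} on Rees algebras of modules.
Theorem~\ref{thmA} carries his idea over to $p$ gradings.
The last sentence of Theorem~\ref{thmD} is known for $p=1$ \cite[Theorem A]{CRpolar} and for finite colength \cite[Theorem B]{CR}, and the condition on closed points in Theorem~\ref{thmD}(i) goes back to \cite[(3.1)]{KT2}.

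The principal new result is Theorem~\ref{thmB}. We know of no earlier criterion of this kind for general algebras, even in the situation of Corollary~\ref{corC}, but there are several predecessors.
For monomial algebras over a field, $e_\infty(\beta;A,B)$ is a difference of two mixed volumes.
Its positivity was characterized by Rojas \cite{Rojas} and by Bihan and Soprunov \cite[Theorem 3.3]{BS}; the formulation closest to Corollary~\ref{corC} is that of Mondal \cite[Corollary VII.31]{Mondal}.
When $A=R$ is a field, Corollary~\ref{corC} reduces to the theorem of Castillo, Cid-Ruiz, Li, Monta\~no and Zhang \cite{CCLMZ} on multidegrees, a form of which is one of our tools.
Kleiman and Thorup \cite[(7.7)]{KT2} gave sufficient conditions for positivity in terms of distinguished subvarieties.
For mixed multiplicities of $\mm$-primary ideals, Swanson \cite{Swanson} showed that one numerical equality detects a joint reduction.

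To prove Theorem~\ref{thmB}, we perturb generic forms of $A$ by generic forms of $B$, as in the dynamic approach to intersections \cite[Chapter 11]{Fulton}.
The difficulty is to show that the limit of their common zeros has a component inside $Z$ that is not contracted over $\Spec(R)$.
We pass to the Stein factorization of the universal zero scheme and apply the connectedness theorems of Zariski and Grothendieck.
The use of the latter theorem to prove positivity of mixed multiplicities is an idea of Trung \cite{Trung}.

\medskip
\noindent\textbf{Outline.}
Section~\ref{sec_polar} treats multigraded polar multiplicities.
Section~\ref{sec_def} relates a deformation of $B$ to the Kleiman--Thorup transform.
Theorem~\ref{thmA} is proved in Section~\ref{sec_rel}, and Theorem~\ref{thmB} and Corollary~\ref{corC} in Section~\ref{sec_pos}.
Section~\ref{sec_app} is devoted to Theorem~\ref{thmD} and further applications.

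\medskip
\noindent\textbf{Notation.}
We order $\ZZ^p$ componentwise. Its standard basis is $\ee_1,\ldots,\ee_p$, and $\one=\sum_j\ee_j$.
We write $|\beta|=\beta([p])$, $\beta!=\prod_j\beta_j!$ and $\bn^\beta=\prod_jn_j^{\beta_j}$.
An $\NN^p$-graded ring $C$ is \emph{standard} if it is generated over $[C]_\zero$ by finitely many elements with degrees among the $\ee_j$.
Its irrelevant ideal is $C_{++}=\bigoplus_{\bn\ge\one}[C]_\bn$, and $\multProj(C)$ consists of the graded primes not containing $C_{++}$.
The \emph{closed fiber} of an $R$-scheme is its fiber over $\mm$.
We set $\dim(\emptyset)=-\infty$.

\section{Mixed polar multiplicities}\label{sec_polar}

This section collects what we need about a multigraded version of the polar multiplicities of \cite[\S8]{KT1} and \cite[\S2]{CRpolar}.
We work in the following setup.

\begin{setup}
Let $(R,\mm,\kappa)$ be a Noetherian local ring and $C$ a standard $\NN^p$-graded ring with $[C]_\zero=R$.
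Let $x_{j,0},\ldots,x_{j,m_j}$ generate $[C]_{\ee_j}$.
Given $\beta\in\NN^p$, fix a map $h\mapsto j(h)$ from $\{1,\ldots,|\beta|\}$ to $[p]$ that takes each value $j$ exactly $\beta_j$ times.
The \emph{generic forms of type $\beta$} are
\[
y_h=\textstyle\sum_l u_{h,l}\,x_{j(h),l}\qquad(1\le h\le|\beta|),
\]
where $u=(u_{h,l})$ are new variables.
Put $R(u)=R[u]_{\mm R[u]}$.
For a closed set $T\subseteq\multProj(C)$, let $T^\beta\subseteq T\times_RR(u)$ be the common zero set of the $y_h$, and let $d_\beta(T)$ be the dimension of the image of $T^\beta$ in $\Spec(R(u))$.
\end{setup}

Let $M$ be a finitely generated $\ZZ^p$-graded $C$-module.
The function $\length_R([M]_\bn/\mm^{k+1}[M]_\bn)$ is the Hilbert function of $\gr_\mm(M)[z]$ over the standard $\NN^{p+1}$-graded $\kappa$-algebra $\gr_\mm(C)[z]$.
Hence it is a polynomial $P_M(k,\bn)$ for $k\gg0$ and $\bn\gg\zero$ \cite[Theorem 4.1]{HHRT}.
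This polynomial depends only on the $R$-modules $[M]_\bn$ with $\bn\gg\zero$.
Extending scalars to $R(u)$ or to $\hR$ changes neither $P_M$ nor $\dim(\Supp(\widetilde M))=\dim(M/H^0_{C_{++}}(M))-p$.

\begin{lemma}\label{lem_polar}
Let $T=\Supp(\widetilde M)$ and $r\ge\dim(T)$. Then $\deg(P_M)\le r$.
For $i+|\beta|=r$, let $m_{i,\beta}(M)$ be the coefficient of $k^i\bn^\beta/(i!\beta!)$ in $P_M$.
\begin{enumerate}[\rm(i)]
\item $m_{i,\beta}(M)$ is a nonnegative integer, and it is positive if and only if $d_\beta(T)\ge i$.
\item $m_{i,\beta}$ is additive on short exact sequences of modules whose sheaves have support of dimension at most $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta$ be arbitrary, and adjoin the variables $u_{1,l}$.
The associated primes of the extended module are extended, so those that contain $y_1$ contain $C_{++}$.
The same is true for $\gr_\mm(M)$.
Thus the kernels of $y_1$ on $M$ and on $\gr_\mm(M)$ are killed by a power of $C_{++}$.
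As they are finitely generated, they vanish in all degrees $\bn\ge\bn_0$, with $\bn_0$ independent of the $\mm$-adic degree.
So $y_1$ is injective on $[M/\mm^{k+1}M]_\bn$ for all $k$ and all $\bn\ge\bn_0$.
This gives $P_{M/y_1M}=\Delta_{j(1)}P_M$, where $\Delta_jP(k,\bn)=P(k,\bn)-P(k,\bn-\ee_j)$.
Also, $y_1$ vanishes on no component of $T$.

Let $M'$ be the quotient of $M\otimes_RR(u)$ by all the $y_h$.
By iteration, $P_{M'}=\Delta^\beta P_M$ and $d_\beta(T)\le\dim(T^\beta)\le r-|\beta|$.
A prime filtration of $M'$ shows that, for $\bn\gg\zero$, the support of the $R(u)$-module $[M']_\bn$ is the image of $T^\beta$.
For such $\bn$, the polynomial $\Delta^\beta P_M(k,\bn)$ therefore has degree $d_\beta(T)$ in $k$.
Applying this to a monomial $k^i\bn^\beta$ of $P_M$ of largest total degree, we get $\deg(P_M)\le r$.

When $i+|\beta|=r$, it also follows that $m_{i,\beta}(M)$ is the $i$-dimensional Hilbert--Samuel multiplicity of $[M']_\bn$ for $\bn\gg\zero$.
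This proves (i).
By the first paragraph, a short exact sequence stays exact in large degrees modulo the $y_h$. So (ii) follows from the additivity of Hilbert--Samuel multiplicity.
\end{proof}

For an irreducible closed set $T=V_+(\mathfrak P)$ with $\mathfrak P$ prime, we put $m_{i,\beta}(T)=m_{i,\beta}(C/\mathfrak P)$ and denote the generic point by $\eta_T$.
Part (ii) and a prime filtration give
\begin{equation}\label{eq_assoc}
m_{i,\beta}(M)=\sum_{\dim(T)=r}\length\big(\widetilde M_{\eta_T}\big)\,m_{i,\beta}(T).
\end{equation}

For the rest of this section, $R$ is complete.
If $x$ is a point of an $R$-scheme of finite type and $x$ lies over $\pp\in\Spec(R)$, we set
\[
\delta(x)=\dim(R/\pp)+\trdeg_{\kappa(\pp)}\kappa(x).
\]
For $T$ irreducible, put $\delta(T)=\delta(\eta_T)$.
Morphisms do not increase $\delta$, and finite morphisms preserve it.
As $R$ is universally catenary, the dimension formula \cite[Theorem 15.6]{Mat} gives $\dim(\OO_{T,x})=\delta(T)-\delta(x)$ for $T$ integral and $x\in T$.
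In particular, $\delta$ drops under proper specialization, and $\delta(T)=\dim(T)$ if $T$ is proper over $R$.

The next lemma is a relative form of \cite[Theorem A]{CCLMZ}.

\begin{lemma}\label{lem_inc}
Let $\Lambda$ be a finitely generated $R$-algebra and $T$ an integral proper $\Lambda$-scheme.
Consider a morphism $T\to\prod_j\PP^{m_j}_\Lambda$, given by line bundles with generating sections $x_{j,l}$.
Let $N$ be the number of variables $u_{h,l}$, and let $\cI_T\subseteq T\times\Aff^N$ be the zero scheme of the generic forms of type $\beta$.
Then $\cI_T$ is a vector bundle of rank $N-|\beta|$ over $T$. Its image in $\Spec(\Lambda[u])$ is closed and irreducible, with
\[
\delta\;=\;N+\min_{J\subseteq[p]}\big(\delta(T_J)-\beta(J)\big).
\]
\end{lemma}
\begin{proof}
Only the formula requires proof.
We may assume that $x_{j,0}\neq0$ on $T$. Put $\xi_{j,l}=x_{j,l}/x_{j,0}$.
Let $L\supseteq L_0$ be the function fields of $T$ and $T_\emptyset$, and let $u'=(u_{h,l})_{l\ge1}$.
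The function field of $\cI_T$ is $L(u')$, and in it $-u_{h,0}$ equals $\ell_h=\sum_{l\ge1}u_{h,l}\xi_{j(h),l}$.
So we must show that the $\ell_h$ generate an extension of $L_0(u')$ of transcendence degree
\[
\theta=\min_{J}\big(\delta(T_J)-\delta(T_\emptyset)+\beta([p]\setminus J)\big).
\]
The elements $\xi_{j,l}$ with $j\in J$ have transcendence degree $\delta(T_J)-\delta(T_\emptyset)$ over $L_0$, so $\theta$ is an upper bound.

For the lower bound we use the defect form of Rado's theorem \cite[\S11.2]{Oxley}.
It says that, for subsets $\Xi_1,\ldots,\Xi_s$ of a matroid, the largest independent partial transversal has size $\min_{H\subseteq[s]}(\operatorname{rank}(\bigcup_{h\in H}\Xi_h)+s-|H|)$.
For $\Xi_h=\{\xi_{j(h),l}\}_{l\ge1}$, with algebraic independence over $L_0$, this minimum is $\theta$.
Thus some $\theta$ of the $\ell_h$ become algebraically independent over $L_0$ when the variables $u'$ are given suitable values in $\{0,1\}$.
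Suppose these $\ell_h$ satisfied a nonzero polynomial relation with coefficients in $L_0[u']$.
Specialize the variables one at a time. Before setting $u_{h,l}=c$, divide the relation by the largest possible power of $u_{h,l}-c$.
The relation remains valid and nonzero at each step, which is a contradiction.
\end{proof}

\begin{corollary}\label{cor_polar}
Let $T$ be an integral proper $R$-scheme with an $R$-morphism $\sigma:T\to\multProj(C)$, and let $i\ge0$.
Then $d_\beta(\sigma(T))\ge i$ if and only if
\begin{enumerate}[\rm(1)]
\item $i+\beta(J)\le\dim(T_J)$ for all $J\subseteq[p]$, and
\item the closed fiber of $T$ has an irreducible component $F$ with $\beta(J)\le\dim(F_J)$ for all $J\subseteq[p]$.
\end{enumerate}
Moreover, $d_\beta(\sigma(T))=\dim(\sigma(T))-|\beta|$ for some $\beta$.
\end{corollary}
\begin{proof}
The number $d_\beta(\sigma(T))$ is the dimension of the localization of the image of $\cI_T$ at $\mm R[u]$, and $\delta(\mm R[u])=N$.
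This point lies in the image if and only if some $\cI_F$ maps onto $\Aff^N_\kappa$.
By Lemma~\ref{lem_inc}, this is condition (2), and then $d_\beta(\sigma(T))=\min_J(\dim(T_J)-\beta(J))$.

For the last assertion, replace $T$ by $\sigma(T)$, and choose $\beta$ with $T^\beta\ne\emptyset$ and $|\beta|$ maximal.
The closed fiber of $T^\beta$ is finite, since otherwise it would meet every hyperplane from one of the factors.
So $\cI_T\to\Spec(R[u])$ has a finite nonempty fiber over $\mm R[u]$, and hence it is generically finite onto its image.
This gives $d_\beta(T)=\delta(\cI_T)-N=\dim(T)-|\beta|$.
\end{proof}

Completing $R$ and applying Lemma~\ref{lem_polar}(i), we conclude that over any Noetherian local ring
\begin{equation}\label{eq_deg}
\text{some $m_{i,\beta}(M)$ with $i+|\beta|=r$ is positive}\quad\Longleftrightarrow\quad\dim(\Supp(\widetilde M))=r.
\end{equation}

\section{A deformation and the Kleiman--Thorup transform}\label{sec_def}

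Here we construct the closed set that carries the stable relative mixed multiplicities.
The following setup remains in force for the rest of the paper.

\begin{setup}
Let $R$, $A\subseteq B$, $X$, $Y$, $r$, $Z_j$, $Z$ and $f:U\to Y$ be as in the introduction.
Choose finitely many generators $a_{j,l}$ of $[A]_{\ee_j}$ and $x_{j,l}$ of $[B]_{\ee_j}$.
Let $\tau$ be a variable of degree $\zero$, and set
\[
\sB=R[\tau][a_{j,l},\,\tau x_{j,l}]\subseteq B[\tau],\qquad G=\sB/\tau\sB,\qquad \sX=\multProj(\sB),\qquad\sX_0=\multProj(G).
\]
Let $K\subseteq G$ be the ideal generated by the images of the $\tau x_{j,l}$.
Then $G/K=A$, so $Y$ is closed in $\sX_0$.
Let $E$ be the closure of $\sX_0\setminus Y$.
\end{setup}

The algebra $G$ is the associated graded ring of the ideal $\sum_j[A]_{\ee_j}B$, with the grading inherited from $B$; for $p=1$ it is the algebra used in \cite{SUV,CRpolar}.
We have $\sB[\tau^{-1}]=B[\tau,\tau^{-1}]$. As $\tau$ is a nonzerodivisor, $X\times\mathbb G_m$ is open and dense in $\sX$.
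The formation of $\sB$, $G$ and $K$ commutes with completion of $R$.

Assume now that $R$ is complete, and let $X'$ be a branch of $X$. It is finite over $X$ because $R$ is excellent.
Let $\mathfrak a_j\subseteq\OO_{X'}$ be the ideal of $Z'_j$, and put $Z'=\bigcup_jZ_j'$ and $U'=X'\setminus Z'$.
Let $\sX'$ be the joint blow-up of $X'\times\Aff^1$ along the ideals $(\mathfrak a_1,\tau),\ldots,(\mathfrak a_p,\tau)$.
It is integral and proper over $R[\tau]$, and $\delta(\sX')=\dim(X')+1$.
The \emph{Kleiman--Thorup transform} $P'\subset\sX'$ is the preimage of $Z'\times\{0\}$; see \cite[(2.7)]{KT2} and \cite[Definition 2.2]{CR}.

The sections $a_{j,l}$ and $\tau x_{j,l}$ generate the line bundle $(\mathfrak a_j,\tau)\OO_{\sX'}\otimes\OO_X(\ee_j)$.
They define a map from $\sX'$ to a product of $p$ projective spaces over $R[\tau]$, and this is the map meant in Theorem~\ref{thmB}(c).
It factors through a proper morphism $\sigma:\sX'\to\sX$, since it does so over $\tau\neq0$.
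Let $\overline{U'}$ be the closure of $U'\times\{0\}$ in $\sX'$.
The zero set of $\tau$ in $\sX'$ is $\overline{U'}\cup P'$.

\begin{lemma}\label{lem_def}
Assume that $R$ is complete. Then:
\begin{enumerate}[\rm(i)]
\item $\dim(\sX_0)\le r$.
\item $E$ is the union of the sets $\sigma(P')$ over all branches $X'$.
\item $\dim(E)=r$ if and only if $Z'\ne\emptyset$ for some branch $X'$ of dimension $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the density of $X\times\mathbb G_m$, the irreducible closed sets $\sigma(\sX')$ cover $\sX$.
Since $\sigma$ is finite over $\tau\ne0$, we have $\delta(\sigma(\sX'))=\dim(X')+1$.
So every component of $\sigma(\sX')\cap\sX_0$ has dimension $\dim(X')$.
This proves (i).

We claim that $\sigma^{-1}(Y)=\overline{U'}$.
Over a small affine open set $\Spec(V)\subseteq X'$, the scheme $\sX'$ is the multiprojective scheme of $V[\tau][\mathfrak a_jT_j,\tau T_j\mid j\in[p]]$.
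There $\sigma^{-1}(Y)$ is cut out by $(\tau,\tau T_1,\ldots,\tau T_p)$, which is the part of positive degree in $\tau$.
The quotient is the domain $V[\mathfrak a_1T_1,\ldots,\mathfrak a_pT_p]$.
Its multiprojective scheme is empty if $U'$ is empty. Otherwise it is irreducible and contains $U'\cap\Spec(V)$ as a nonempty open subset.
The claim follows.

The set $P'$ is the support of the effective Cartier divisor defined by $\prod_j(\mathfrak a_j,\tau)$, so its components have dimension $\dim(X')$.
None of them lies in $\overline{U'}$, because $\dim(P'\cap\overline{U'})<\dim(X')$.
Hence $\sigma^{-1}(\sX_0\setminus Y)=P'\setminus\overline{U'}$ is dense in $P'$, which gives (ii).
It also shows that $\sigma(\sX')\cap\sX_0$ has a component outside $Y$ exactly when $Z'\neq\emptyset$.
Together with the first paragraph, this gives (iii).
\end{proof}

Since completion preserves $\dim(\sX_0)$, part (i) holds for every $R$. In particular, $\dim(Y)\le r$.

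\section{Relative mixed multiplicities of an arbitrary inclusion}\label{sec_rel}

We now realize the functions $\lambda_\bt$ through modules over $G$.
In this section $i+|\beta|=r$, and we abbreviate $m=m_{i,\beta}$ and $e_\bt=e_\bt(i,\beta;A,B)$.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Consider the finitely generated $\sB$-module $\sM_\bs=\sB\cdot[B]_\bs\subseteq B[\tau]$.
For $\bn\ge\bs$ we have $[\sM_\bs]_\bn=\bigoplus_{c\ge0}\Phi^c_{\bs,\bn}\tau^c$.
Thus the $G$-module $M_\bs=\sM_\bs/\tau\sM_\bs$ satisfies
\[
[KM_\bs]_\bn=\bigoplus_{c\ge1}\Phi^c_{\bs,\bn}/\Phi^{c-1}_{\bs,\bn}
\qquad\text{and}\qquad M_\bs/KM_\bs=A\cdot[B]_\bs .
\]
So $\lambda_\bt$ eventually equals $P_{KM_\bs}$.
By Lemmas~\ref{lem_polar} and \ref{lem_def}(i), this polynomial has degree at most $r$, and $e_\bt=m(KM_\bs)$ is a nonnegative integer.

The truncation $\sB_{\ge\bs}$ is a submodule of $\sM_\bs$, and the quotient $L$ is killed by $\tau^{|\bs|}$.
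Multiplication by $\tau$ and the snake lemma give an exact sequence
\[
0\to(0:_L\tau)\to G_{\ge\bs}\to M_\bs\to L/\tau L\to0 .
\]
The module $L$ is finitely generated over the standard graded $R$-algebra $R[a_{j,l},\tau x_{j,l}]$, and its sheaf is supported on $\sX_0$.
Additivity gives $m(0:_L\tau)=m(L/\tau L)$, and hence $m(M_\bs)=m(G)$.
Therefore
\begin{equation}\label{eq_et}
e_\bt=m(G)-m(A\cdot[B]_\bs).
\end{equation}
If $\bs'\ge\bs$, then $A\cdot[B]_\bs\subseteq A\cdot[B]_{\bs'}$ in degrees $\ge\bs'$.
So $e_\bt$ is nonincreasing in $\bt$, and it equals its minimum for $\bt\gg\zero$.

In the finite colength case, a power of $\mm$ kills $K$.
Then $\lambda_\bt(k,\bn)=\length_R([B]_\bn/[A]_{\bn-\bs}[B]_\bs)$ for $k\gg0$, and this is the function that defines $e_\bt(\beta;A,B)$ in \cite{CR}.
\end{proof}

The sheaf on $Y$ associated to the $A$-module $B$ is $f_*\OO_U$.
It is the increasing union of the coherent subsheaves $\cF_\bs$ associated to $A\cdot[B]_\bs$, and $\cF_\zero=\OO_Y$.

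\begin{proposition}\label{prop_stable}
The following statements hold:
\begin{enumerate}[\rm(i)]
\item For $c\gg0$, we have $e_\infty=m(K^c)$ and $\Supp(\widetilde{K^c})=E$. Hence $e_\infty>0$ if and only if $d_\beta(E)\ge i$.
\item With $T$ running over the $r$-dimensional components of $Y$, the lengths below are finite, and
\[
e_\bt=e_\infty+\sum_T\length\big((f_*\OO_U/\cF_{\bt-\one})_{\eta_T}\big)\,m(T).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The $A$-module $N_c=\sum_{|\gamma|\le c}A\cdot[B]_\gamma$ has a filtration with factors $K^q/K^{q+1}$ for $0\le q\le c$. So $m(N_c)=m(G)-m(K^{c+1})$.
In large degrees, $A\cdot[B]_\bs\subseteq N_{|\bs|}$ and $N_c\subseteq A\cdot[B]_{c\one}$.
Thus \eqref{eq_et} gives $e_\infty=m(K^c)$ for $c\gg0$.
For such $c$ the annihilator of $K^c$ is $(0:_GK^\infty)$, which defines $E$.
Now apply Lemma~\ref{lem_polar}(i).

(ii) By \eqref{eq_assoc} and \eqref{eq_et}, we have $e_\bt=m(G)-\sum_T\length((\cF_\bs)_{\eta_T})\,m(T)$.
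For each $T$, some $m_{i,\beta}(T)$ is positive by \eqref{eq_deg}.
So the lengths of the $(\cF_\bs)_{\eta_T}$ are bounded, and these stalks equal $(f_*\OO_U)_{\eta_T}$ for $\bs\gg\zero$.
Subtracting the formulas for $e_\bt$ and $e_\infty$ gives the result.
\end{proof}

\section{The positivity criterion}\label{sec_pos}

This section contains the proof of Theorem~\ref{thmB}.
We use the following case of Grothendieck's connectedness theorem (\cite[Expos\'e XIII]{SGA2}, \cite[\S3.1]{FOV}).
Let $\Omega$ be a complete local domain of dimension $n+1$, and let $\tau\in\Omega$ be a nonunit. If $V(\tau)$ is the union of two proper closed subsets, then their intersection has dimension at least $n-1$.

\begin{lemma}\label{lem_conn}
Let $(D,\nn)$ be an excellent normal local domain, $\cc\subseteq\nn$ an ideal generated by $\nu$ analytically independent elements, and $\cG=\gr_\cc(D)$.
Let $\pp$ be a minimal prime of $\cc$ of height $\nu$, and suppose that $\cc$ has another minimal prime.
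Then $\cG$ has a minimal prime $\fQ$ with $\fQ\subseteq\nn\cG$ and $\pp\cG\not\subseteq\fQ$.
\end{lemma}
\begin{proof}
Let $n=\dim(D)$. Let $\sD=D[\tau,\cc\tau^{-1}]$ be the extended Rees algebra, with graded maximal ideal $\fM$, so that $\cG=\sD/\tau\sD$.
As $\sD_\fM$ is a catenary domain of dimension $n+1$, all components of the cone $\Spec(\cG)\subseteq V(\cc)\times\Aff^\nu$ have dimension $n$.
Each minimal prime of $\cc$ is contracted from a minimal prime of $\cG$.
The set $\Gamma_1=V(\pp)\times\Aff^\nu$ is irreducible of dimension $n$. So it is a component of $\Spec(\cG)$, and it is the only component on which $\pp$ vanishes.
By hypothesis, the union $\Gamma_2$ of the other components is nonempty.

We claim that $\dim(\Gamma_1\cap\Gamma_2)\ge n-1$.
The normalization $\overline\sD$ is finite over $\sD$. It is a graded subring of $D[\tau,\tau^{-1}]$ with degree zero part $D$.
A homogeneous element of $\overline\sD$ of nonzero degree satisfies a monic equation whose other coefficients lie in $\fM$, so it belongs to every prime over $\fM$.
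Hence there is just one such prime.
Thus $\overline\sD_\fM$ is an excellent normal local domain, and its completion $\Omega$ is a domain.
The map $\Spec(\Omega)\to\Spec(\sD_\fM)$ is surjective, and taking preimages preserves the dimension of closed sets.
The claim follows from Grothendieck's theorem, applied to the preimages of $\Gamma_1$ and $\Gamma_2$.

Choose a component $V(\fQ)$ of $\Gamma_2$ and a component $\Gamma$ of $V(\fQ)\cap\Gamma_1$ with $\dim(\Gamma)\ge n-1$.
Let $\qq$ and $\pp'$ be the images in $\Spec(D)$ of $\fQ$ and of the generic point of $\Gamma$.
Then $\cc\subseteq\qq\subseteq\pp'$, $\pp\subseteq\pp'$ and $\pp\not\subseteq\qq$.
Since $\pp$ is minimal over $\cc$, this forces $\pp'\ne\pp$.
So $V(\pp')\times\Aff^\nu$ is irreducible of dimension at most $n-1$. It contains $\Gamma$, and hence it equals $\Gamma$.
Therefore $V(\fQ)\supseteq\{\nn\}\times\Aff^\nu$.
As $\nn\cG$ is prime by analytic independence, this means that $\fQ\subseteq\nn\cG$.
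\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
We may assume that $R$ is complete.
By Proposition~\ref{prop_stable}(i) and Lemma~\ref{lem_def}(ii),
\begin{equation}\label{eq_red}
e_\infty(i,\beta;A,B)>0\quad\Longleftrightarrow\quad d_\beta(\sigma(P'))\ge i\ \text{ for some branch }X'.
\end{equation}

\smallskip
\noindent\emph{Necessity.}
Let $\Pi$ be a component of some $P'$ with $d_\beta(\sigma(\Pi))\ge i$.
By Corollary~\ref{cor_polar}, we have $i+\beta(J)\le\dim(\Pi_J)$ for all $J$, and a component $F_0$ of the closed fiber of $\Pi$ satisfies the inequalities in (c).

Over $\tau\ne0$, the irreducible set $\sX'_J$ is isomorphic to $X'_J\times\mathbb G_m$. So $\delta(\sX'_J)=\dim(X'_J)+1$.
Since $\tau$ vanishes on $\Pi_J\subseteq\sX'_J$, we get $\dim(\Pi_J)\le\dim(X'_J)$, and (a) follows.

Let $V\subseteq Z'$ be the image of $\Pi$, and let $S=\{j\mid V\subseteq Z'_j\}$. This set is nonempty.
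For $j\notin S$, the $j$-th projection of the generic point of $\Pi$ has coordinates $(a_{j,l}:0)$.
The $a_{j,l}$ are $R$-linear combinations of the $x_{j,l}$. So, for $J\subseteq[p]\setminus S$, the function field of $\Pi_J$ is contained in that of $V_J$, and $\dim(\Pi_J)\le\dim(V_J)$.
Enlarging $V$ and $F_0$ to irreducible components $W$ and $F$, we obtain (b) and (c).

\smallskip
\noindent\emph{Sufficiency.}
Let $X'$, $S$ and $W$ satisfy (a) and (b). Assume that either (c) holds or $\dim(Z_\emptyset)\le i$.
Condition (a) for $J=[p]$ gives $\dim(X')=r$.
We proceed in four steps.

\smallskip
\noindent\emph{Step 1: two zero schemes.}
For $1\le h\le|\beta|$, put
\[
g_h(u)=\textstyle\sum_lu_{h,l}\,a_{j(h),l}\qquad\text{and}\qquad b_h(v)=\sum_lv_{h,l}\,x_{j(h),l}.
\]
Let $\mu$ and $\nu$ be the numbers of variables $u$ and $v$, and let $w$ be a second copy of the variables $v$.
The forms $g_h(u)+\tau b_h(v)$ are the generic forms of type $\beta$ for $\sB$ and for $G$.
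Let $\cJ\subseteq\sX'\times\Aff^{\mu+\nu}$ be the vector bundle over $\sX'$ that they define.
For a subset $\Theta$ of the base of a bundle, the symbol $|_\Theta$ denotes restriction to $\Theta$.
The prime $\fN=(\mm,\tau)R[\tau,u,v]$ has $\delta(\fN)=\mu+\nu$. So, by \eqref{eq_red}, it is enough to prove:
\begin{equation}\label{eq_goal}
\text{the image of $\cJ|_{P'}$ in $\Spec(R[\tau,u,v])$ contains a prime $\mathfrak P\subseteq\fN$ with $\delta(\mathfrak P)=i+\mu+\nu$.}
\end{equation}

Let $\cI\subseteq X'\times\Aff^{\mu+\nu}$ be the vector bundle over $X'$ defined by the forms $g_h(u)+b_h(w)$.
It is normal and integral.
Consider the Stein factorization
\[
\cI\xrightarrow{\ \psi\ }\Spec(D)\longrightarrow\Spec(R[u,w]),\qquad D=H^0(\cI,\OO_\cI).
\]
Here $D$ is a normal domain, finite over $R[u,w]$. The map $\psi$ is proper and surjective, and its fibers are connected \cite[Th\'eor\`eme 4.3.1]{EGA}.
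Lemma~\ref{lem_inc} and (a) give
\[
\delta(\Spec(D))=i+\mu+\nu.
\]

Put $\cc=(w)D$ and $\sD=D[\tau,\cc\tau^{-1}]$.
The substitution $w=\tau v$ defines a morphism $\cJ\to\cI$, and it identifies the open set $\tau\neq0$ of the integral scheme $\cJ$ with $\cI\times\mathbb G_m$.
So $\sD=D[\tau,v]$ is a subring of $H^0(\cJ,\OO_\cJ)$, and we get a factorization
\[
\cJ\xrightarrow{\ \varphi\ }\Spec(\sD)\longrightarrow\Spec(R[\tau,u,v]).
\]
The second map is finite. The map $\varphi$ is proper and dominant, hence surjective.
Every minimal prime of $\sD/\tau\sD=\gr_\cc(D)$ has $\delta=i+\mu+\nu$.

Let $\cI_0=\psi^{-1}(V(\cc))$ be the locus $w=0$ in $\cI$.
Let $\cU$ be its open part over $U'$, and let $\Sigma\subseteq\Spec(D)$ be the image of its closed part over $Z'$.
Then $\Sigma$ is closed and
\begin{equation}\label{eq_Vc}
V(\cc)=\psi(\cU)\cup\Sigma.
\end{equation}
On $U'$ the $a_{j,l}$ generate $\OO_X(\ee_j)$. So $\cU$ is either empty or a vector bundle over $U'$ with $\delta(\cU)=r+\mu-|\beta|=i+\mu$.

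\smallskip
\noindent\emph{Step 2: the use of $W$.}
Let $T\subseteq\cI|_W$ be the closed set where $w_{h,l}=0$ for all $h$ with $j(h)\in S$.
Let $w'$ be the remaining variables $w$, and let $\nu'$ be their number.
For $j(h)\in S$, the form $g_h(u)$ vanishes identically on $W$.
So $T$ is the product of the affine space on the corresponding variables $u_{h,l}$ and the vector bundle over $W$ defined by the forms $g_h(u)+b_h(w)$ with $j(h)\notin S$.
By Lemma~\ref{lem_inc} and (b), the closed set $\psi(T)$ is irreducible, and
\begin{equation}\label{eq_T}
\delta(\psi(T))\ge i+\mu+\nu',\qquad\qquad\psi(T)\cap V(w')=\psi(T\cap\cI_0)\subseteq\Sigma.
\end{equation}

\smallskip
\noindent\emph{Step 3: there is a prime $\nn\in\psi(T)$ over $(\mm,w)R[u,w]$ such that the $\nu$ elements $w$ are analytically independent in $D_\nn$.}

Suppose first that (c) holds.
By Lemma~\ref{lem_inc}, some point $\xi\in\cJ|_F$ maps to $\fN$.
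The image of $\xi$ in $\cI$ lies over $W$ and has $w=\tau v=0$, so it belongs to $T$.
Let $\nn$ be the image of $\xi$ in $\Spec(D)$.
It lies over $(\mm,w)R[u,w]$, so $\kappa(\nn)$ is finite over $\kappa(u)$.
At the point $\varphi(\xi)$ of $\Spec(\gr_\cc(D)\otimes_D\kappa(\nn))$, the elements $v$ are algebraically independent over $\kappa(u)$, and hence over $\kappa(\nn)$.
Thus the surjection $\kappa(\nn)[v]\to\gr_\cc(D)\otimes_D\kappa(\nn)$ is an isomorphism, as required.

Suppose now that $\dim(Z_\emptyset)\le i$.
The image of $T$ in $\Spec(R[u,w])$ is closed and lies in $W_\emptyset\times\Aff^{\mu+\nu'}$, which is irreducible with $\delta\le i+\mu+\nu'$.
By \eqref{eq_T} the two sets are equal. So we can choose $\nn\in\psi(T)$ over $(\mm,w)R[u,w]$.
The set $\Sigma$ lies over $Z_\emptyset\times\Aff^\mu$. Hence, by \eqref{eq_Vc}, every point of $V(\cc)$ has $\delta\le i+\mu$.
Thus $\cc D_\nn$ has height $\nu$, and its $\nu$ generators are analytically independent.

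\smallskip
\noindent\emph{Step 4: a component over $Z'$.}
Let $\cG=\gr_\cc(D)\otimes_DD_\nn$, and view its primes as points of $\Spec(\sD)$.
By Step 3, $\nn\cG$ is a prime lying over $\fN$.
It suffices to find a minimal prime $\fQ\subseteq\nn\cG$ of $\cG$ outside $\varphi(\cJ|_{\overline{U'}})$.
Indeed, $\varphi$ is surjective and $\tau$ vanishes at $\fQ$, so then $\fQ\in\varphi(\cJ|_{P'})$. Its contraction to $R[\tau,u,v]$ satisfies \eqref{eq_goal}.

Take any minimal prime $\fQ_0\subseteq\nn\cG$. We may assume that it lies in $\varphi(\cJ|_{\overline{U'}})$.
Then $\cU\ne\emptyset$. Let $\omega$ be the generic point of $\cU$, and put $\pp=\psi(\omega)$.
The set $\cU\times\Aff^\nu$ is dense in $\cJ|_{\overline{U'}}$, so
\begin{equation}\label{eq_p}
\pp\text{ vanishes on }\varphi(\cJ|_{\overline{U'}}).
\end{equation}
Let $\qq_0\in\Spec(D)$ be the image of $\fQ_0$. Then $\pp\subseteq\qq_0\subseteq\nn$ and
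\[
i+\mu=\delta(\fQ_0)-\nu\le\delta(\qq_0)\le\delta(\pp)\le\delta(\omega)=i+\mu.
\]
So $\delta(\pp)=\delta(\omega)=i+\mu$, and $\HT(\pp)=\nu$.

A proper specialization of $\omega$ has $\delta<\delta(\pp)$, so it cannot map to $\pp$.
Thus the fiber $\psi^{-1}(\pp)\subseteq\cI_0$ meets both $\cU$ and its closure exactly in $\omega$.
So $\{\omega\}$ is open and closed in this connected fiber, and $\psi^{-1}(\pp)=\{\omega\}$.
Consequently $\pp\notin\Sigma$. By \eqref{eq_Vc} we have $V(\cc)=V(\pp)\cup\Sigma$, and therefore $\pp$ is a minimal prime of $\cc$.

On the other hand, $\nn\in\psi(T)\cap V(w')$.
By \eqref{eq_T} and Krull's height theorem, there is a prime $\mathfrak r\in\Sigma$ with $\mathfrak r\subseteq\nn$ and $\delta(\mathfrak r)\ge i+\mu$.
Since $\mathfrak r\ne\pp$ and $\delta(\mathfrak r)\ge\delta(\pp)$, we have $\pp\not\subseteq\mathfrak r$.
So $\pp D_\nn$ is not the only minimal prime of $\cc D_\nn$.
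Lemma~\ref{lem_conn}, applied to $D_\nn$, gives a minimal prime $\fQ\subseteq\nn\cG$ with $\pp\cG\not\subseteq\fQ$.
By \eqref{eq_p}, it lies outside $\varphi(\cJ|_{\overline{U'}})$.
This finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
Here $Z$ lies in the closed fiber, so Theorem~\ref{thmB} applies with $i=0$ and without (c).
Conditions (a) and (b) depend only on the images of $X'$ and $W$ in $X_{\hR}$, and (b) is preserved when $W$ is enlarged.
Since a branch is finite and surjective over its component, every irreducible closed subset of the component is the image of an irreducible closed subset of the branch.
The result follows.
\end{proof}

Proposition~\ref{prop_stable}(ii), Lemma~\ref{lem_polar}(i) and Corollary~\ref{cor_polar} now settle the case of finite $\bt$.
Completing $R$ does not change the invariants, so there is no loss in assuming that $R$ is complete.

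\begin{corollary}\label{cor_finite_t}
Let $R$ be complete, $\bt\in\ZZ_+^p$ and $i+|\beta|=r$.
Then $e_\bt(i,\beta;A,B)>0$ if and only if at least one of the following holds:
\begin{enumerate}[\rm(i)]
\item The criterion of Theorem~\ref{thmB} is satisfied.
\item Some irreducible component $T$ of $Y$ satisfies {\rm(1)} and {\rm(2)} of Corollary~\ref{cor_polar}, and $\cF_{\bt-\one}\ne f_*\OO_U$ at $\eta_T$.
\end{enumerate}
\end{corollary}

\section{Applications}\label{sec_app}

We begin with the criteria for finiteness and birationality.

\begin{proof}[Proof of Theorem~\ref{thmD}]
(i) The schemes $X$ and $X_{\hR}$ have the same closed points, and the local rings at these points have the same completions. So we may assume that $R$ is complete.
By Proposition~\ref{prop_stable}(i) and \eqref{eq_deg}, all the stable values vanish if and only if $\dim(E)<r$.
By Lemma~\ref{lem_def}(iii), this happens if and only if $Z$ misses every $r$-dimensional component of $X$.
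Finally, for a closed point $x$, the dimension formula shows that $\dim(\OO_{X,x})$ is the largest dimension of a component through $x$.

(ii) This follows from (i), Proposition~\ref{prop_stable}(ii) and \eqref{eq_deg}, because $\cF_\zero=\OO_Y$.

Now let $B$ be equidimensional and catenary.
Then all components of $X$ have dimension $r$, and $\dim(\OO_{X,x})=r$ for all closed points $x$ (see \cite[Lemma 6.6]{CR}, which involves only $B$).
So the condition in (i) means that $Z=\emptyset$.
In that case $f:X\to Y$ is affine and proper, hence finite.
It is surjective because $\OO_Y\subseteq f_*\OO_X$. So the components of $Y$ are the images of the components of $X$, and they have dimension $r$.
The additional condition in (ii) then says that $f$ is birational.
\end{proof}

Next we show that, in the setting of \cite{CR}, a few multiplicities chosen independently of $A$ suffice to test finiteness.

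\begin{corollary}\label{cor_p}
Assume finite colength. Let $X'$ be an $r$-dimensional component of $X_{\hR}$, and let $j\in[p]$.
Choose an ordering $j_1=j,j_2,\ldots,j_p$ of $[p]$, and define $\beta=\beta^{(j)}\in\NN^p$ by
\[
\beta_{j_1}+\cdots+\beta_{j_c}=\dim\big(X'_{\{j_1,\ldots,j_c\}}\big)\qquad(1\le c\le p).
\]
If $X'$ meets $Z_j$, then $e_\infty(\beta^{(j)};A,B)>0$.
In particular, if $X_{\hR}$ is irreducible, then $f$ is a finite morphism $X\to Y$ if and only if the $p$ numbers $e_\infty(\beta^{(j)};A,B)$ vanish.
\end{corollary}
\begin{proof}
We may assume that $R$ is complete.
The function $J\mapsto\dim(X'_J)$ is a transcendence degree plus a constant, so it is submodular.
Hence, for $J\subseteq[p]\setminus\{j\}$,
\begin{equation}\label{eq_greedy}
\beta(J)\le\dim\big(X'_{J\cup\{j\}}\big)-\dim\big(X'_{\{j\}}\big)\le\dim(X'_J).
\end{equation}
It follows that $\beta(J)\le\dim(X'_J)$ for all $J\subseteq[p]$.

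Let $z\in X'_{\{j\}}$ be the image of a closed point of $X'\cap Z_j$.
The whole fiber of $X'$ over $z$ lies in $Z_j$.
Let $\Spec(\Lambda)$ be an affine neighborhood of $z$ in $X'_{\{j\}}$.
Apply Lemma~\ref{lem_inc} to the part of $X'$ over $\Spec(\Lambda)$, using the factors and the entries of $\beta$ indexed by $[p]\setminus\{j\}$.
By \eqref{eq_greedy}, the zero scheme of the generic forms maps onto $\Spec(\Lambda[u])$.
So the fiber of $X'$ over $z$ has a component $W$ for which $\cI_W$ maps onto $\Spec(\kappa(z)[u])$.
Since $\kappa(z)$ is finite over $\kappa$, Lemma~\ref{lem_inc} gives $\beta(J)\le\dim(W_J)$ for all $J\subseteq[p]\setminus\{j\}$.
Enlarge $W$ to a component of $X'\cap Z_j$, and apply Corollary~\ref{corC} with $S=\{j\}$.
\end{proof}

\begin{example}\label{ex_p}
No smaller set of multiplicities works in general.
Let $R=\kappa$ be a field, $r\ge1$ and $[B]_\bn=\kappa[x_0,\ldots,x_r]_{|\bn|}$, so that $X=\PP^r$.
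Fix $j$. Let $[A]_{\ee_j}$ be spanned by $x_1,\ldots,x_r$, and let $[A]_{\ee_c}=[B]_{\ee_c}$ for $c\ne j$.
Then $Z=Z_j$ is a point. By Corollary~\ref{corC}, $e_\infty(\beta;A,B)$ is positive only for $\beta=r\ee_j$.
So any test that is valid for all $A\subseteq B$ must include $r\ee_1,\ldots,r\ee_p$.
\end{example}

For the mixed Buchsbaum--Rim multiplicities of Kleiman and Thorup, the criterion becomes one inequality for each $S$.
Let $C$ be a standard $\NN$-graded $R$-algebra, $X=\Proj(C)$ and $r=\dim(X)$.
For $1\le j\le q$, let $H_j\subseteq[C]_{d_j}$ be a submodule of finite colength, where $d_j\ge1$, and put $Z_j=V_+(H_jC)$.
For $\alpha+|\beta|=r$, the number $\br_{\alpha,\beta}(H_1,\ldots,H_q;C)$ is the coefficient of $v^\alpha\bn^\beta/(\alpha!\beta!)$ in the polynomial eventually given by
\begin{equation}\label{eq_BR}
\length_R\big([C]_{v+n_1d_1+\cdots+n_qd_q}\big/H_1^{n_1}\cdots H_q^{n_q}[C]_v\big);
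\end{equation}
see \cite[\S8]{KT2} and \cite[Theorem 2.5]{CR}.

\begin{corollary}
We have $\br_{\alpha,\beta}(H_1,\ldots,H_q;C)>0$ if and only if there are an $r$-dimensional component $X'$ of $X_{\hR}$ and a nonempty set $S\subseteq[q]$ with
\[
\dim\Big(X'\cap\bigcap_{j\in S}Z_j\Big)\ge r-\beta(S).
\]
\end{corollary}
\begin{proof}
Define a standard $\NN^{1+q}$-graded algebra by $[B]_{(v,\bn)}=[C]_{v+n_1d_1+\cdots+n_qd_q}$.
Let $A$ be generated by $[C]_1$ in degree $\ee_0$ and by $H_j$ in degree $\ee_j$.
For $k\gg0$, each function $\lambda_\bt$ is a translate of \eqref{eq_BR}. So $\br_{\alpha,\beta}=e_\infty((\alpha,\beta);A,B)$.
Moreover $\multProj(B)=X$, the base locus $Z_0$ is empty, and $X\to X_J$ is an isomorphism for $J\neq\emptyset$.
The inequalities of Corollary~\ref{corC} thus reduce to $\dim(X')\ge r$ and $\dim(W)\ge\alpha+\beta([q]\setminus S)=r-\beta(S)$.
\end{proof}

We end with a case of infinite colength.
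Let $I\subseteq\mm$ be an ideal and $d=\dim(R)$. Take $A=R[IT]\subseteq B=R[T]$.
Then
\[
\lambda_t(k,n)=\sum_{c=0}^{n-t}\length_R\big(I^c/(I^{c+1}+\mm^{k+1}I^c)\big).
\]
So the numbers $c_q(I)=e_t(d-q,q;A,B)$ do not depend on $t$.
They form the multiplicity sequence of Achilles and Manaresi \cite{AM}, indexed by codimension like the Segre numbers of Gaffney and Gassler \cite{GG}.
We write $\ell$ for the analytic spread.
The next statement should be compared with the rigidity results for mixed multiplicities in \cite{Trung}.

\begin{corollary}\label{cor_segre}
We have $c_q(I)>0$ if and only if $\hR$ has a minimal prime $\qq$ such that $R'=\hR/\qq$ has dimension $d$ and $\HT(IR')\le q\le\ell(IR')$.
\end{corollary}
\begin{proof}
The branches of $X=\Spec(R)$ are the spectra of the normalizations $R''$ of the rings $R'=\hR/\qq$.
Each $R''$ is local and finite over $R'$, and $IR''$ has the same height and analytic spread as $IR'$.
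For $(i,\beta)=(d-q,q)$, condition (a) says that $\dim(R')=d$.
Condition (b) then holds for some $W$ if and only if $\HT(IR')\le q$.
The closed fiber of $P'$ is the projective spectrum of a polynomial ring in one variable over the special fiber ring of $IR''$.
It has dimension $\ell(IR')$, so (c) says that $q\le\ell(IR')$.
\end{proof}

\begin{example}\label{ex_gap}
Let $R=\kappa[[x_1,x_2,x_3,y_1,y_2,y_3]]/(x_ay_b\mid1\le a,b\le3)$ and $I=(x_1,y_1,y_2,y_3)$.
The ideal $I$ is principal on one branch and maximal on the other.
By Corollary~\ref{cor_segre}, $c_1(I)$ and $c_3(I)$ are positive, but $c_2(I)=0$.
For $(i,\beta)=(1,2)$, the first branch satisfies (a) and (b), and the second satisfies (a) and (c).
So neither (b) nor (c) can be removed from Theorem~\ref{thmB}, and the conditions must hold on the same branch.
\end{example}

\end{document}
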